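\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Log-concavity via four points]{\bf A four-point proof of the sharp
log-concavity estimate on the Dirichlet heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ni's sharp log-concavity estimate on the Dirichlet
heat kernel of a Schr\"odinger operator with convex potential. The estimate
says that a quotient of values of the kernel is monotone, and we obtain this
from a maximum principle for four collinear points. The equation is never
differentiated, and no estimate on derivatives of the kernel is needed at the
boundary or at the initial time. The proof covers every bounded convex domain
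and every convex potential.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain of diameter $D$, and
let $q:\Omega\to\mathbb R$ be convex. Brascamp and Lieb \cite{BL} showed that
the Dirichlet heat kernel and the first Dirichlet eigenfunction $\phi_0$ of
$\mathcal L_q=\Delta-q$ are log-concave. The solution of the fundamental gap
conjecture by Andrews and Clutterbuck \cite{AC} rests on a sharp form of the
second statement:
\begin{equation}\label{ac}
\bigl(\nabla\log\phi_0(y)-\nabla\log\phi_0(x)\bigr)\cdot\frac{y-x}{|y-x|}
\le-\frac{2\pi}{D}\tan\left(\frac{\pi|y-x|}{2D}\right).
\end{equation}

Ni \cite[Theorem 4.1]{Ni} found the corresponding sharp form of the first.
{\it Let $H(z,x,t)$ be the Dirichlet fundamental solution of
$\partial_t-\mathcal L_q$ on $\Omega$, and let $\bar H(s,t)$ be that of
$\partial_t-\partial_s^2$ on $I=(-\frac D2,\frac D2)$, with pole at $0$. Then
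for $t>0$ and $x,y,z\in\Omega$ with $x\ne y$,
\begin{equation}\label{ni}
\bigl(\nabla_y\log H(z,y,t)-\nabla_x\log H(z,x,t)\bigr)\cdot\frac{y-x}{|y-x|}
\le 2(\log\bar H)'\left(\frac{|y-x|}{2},t\right).
\end{equation}}

The proof in \cite{Ni} differentiates the equation and applies a two-point
maximum principle to the difference of the two sides of (\ref{ni}). Since
$\nabla\log H$ blows up at $\partial\Omega$ and at $t=0$, much of the work lies
in controlling this difference there. At the boundary that is done with Hopf's
lemma and Hessian estimates summed over dyadic layers, on a regular, strictly
convex domain. At $t=0$ it is done with small time asymptotics for derivatives
of $\log H$. Sun and Wang \cite{SW} follow the same route in Gaussian space.
The proofs of (\ref{ac}) by He \cite{He} and by Gong, Li and Luo \cite{GLL}
also work with differences of gradients, as do the whole space results of
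Chaintron, Conforti and Eichinger \cite{CCE}. The last two papers use coupling
by reflection.

Our purpose is to prove (\ref{ni}) by comparing only values of the kernel.
Write $x=m-se$ and $y=m+se$ with $|e|=1$. Then (\ref{ni}) says exactly that
\begin{equation}\label{quot}
s\longmapsto\frac{H(z,m+se,t)\,H(z,m-se,t)}{\bar H(s,t)^2}
\end{equation}
is nonincreasing for $s\ge0$. We compare this quotient at two radii $r$ and
$s$, which involves an inner pair of points $m\pm re$ and an outer pair
$m\pm se$. At the outer pair we use the kernel of a slightly smaller domain.
The comparison then holds at the boundary because this kernel vanishes there,
while the other factors do not. It holds at $t=0$ because (\ref{quot}) is
constant for Gaussians. What remains is one second derivative test. No
smoothness or strict convexity of $\Omega$ or $q$ is assumed, and no earlier
log-concavity result is used, even for $\bar H$.

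Applying the maximum principle to values at collinear points goes back to
Korevaar \cite{Ko}. His concavity function, taken at the midpoint, corresponds
to $r=0$ with the one-dimensional terms omitted. The comparison with a
one-dimensional model and the directions of the second variation come from
\cite{AC}, and the normalization by the Gaussian is taken from \cite{BL,Ni}.
Doubling a variable to avoid differentiating an equation is a familiar device;
see \cite{CIL}. What is added here is the doubling of the radius in
(\ref{quot}), together with the use of two domains.

\section{A maximum principle}

If $f$ is a positive solution of $f_t=\mathcal L_qf$, then $u=-\log f$ satisfies
\begin{equation}\label{hj}
u_t=\Delta u-|\nabla u|^2+q.
\end{equation}
Let $U\subset\Omega$ be a convex domain. Let $u$ and $w$ be classical solutions
of (\ref{hj}) on $U\times(0,T]$, and let $\bar u$ be a classical solution of
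$\bar u_t=\bar u''-(\bar u')^2$ on $I\times(0,T]$. On the set
$$
\Sigma=\{(m,e,r,s)\in\mathbb R^n\times\mathbb S^{n-1}\times\mathbb R^2:\
|r|\le s,\ m\pm se\in U\}
$$
we use the abbreviations
$$
x=m-se,\qquad y=m+se,\qquad \xi=m-re,\qquad \eta=m+re.
$$
All four points lie in $U$, and $r,s\in I$. Omitting the variable $t$, put
$$
A=u(x)+u(y)-2\bar u(s),\qquad B=w(\xi)+w(\eta)-2\bar u(r).
$$

\begin{theorem}\label{max}
For $\epsilon>0$, the function $\mathcal C=A-B+\epsilon t$ on
$\Sigma\times(0,T]$ has no minimum point with $|r|<s$.
\end{theorem}

\begin{proof}
Suppose there is one. All computations are made at this point, where
$m,e,r,s$ can be varied freely and $\mathcal C_t\le0$. Let
$$
P=\nabla u(y)-\nabla u(x),\qquad Q=\nabla w(\eta)-\nabla w(\xi),
$$
and let $\perp$ denote the component orthogonal to $e$. The first variations in
$m$, $s$, $r$ and $e$ give, in this order,
\begin{gather}
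\nabla u(x)+\nabla u(y)=\nabla w(\xi)+\nabla w(\eta)=:S,\notag\\
P\cdot e=2\bar u'(s),\qquad Q\cdot e=2\bar u'(r),\qquad
sP^\perp=rQ^\perp.\label{first}
\end{gather}
By the parallelogram law,
$$
|\nabla u(x)|^2+|\nabla u(y)|^2-2\bar u'(s)^2
=\tfrac12|S|^2+\tfrac12|P|^2-\tfrac12(P\cdot e)^2
=\tfrac12|S|^2+\tfrac12|P^\perp|^2.
$$
If $\Delta^\perp$ is the Laplacian in $m$ along the directions orthogonal to
$e$, we also have
$$
\Delta u(x)+\Delta u(y)-2\bar u''(s)=A_{ss}+\Delta^\perp A.
$$
The same identities hold with $w,\xi,\eta,r,Q,B$ in place of $u,x,y,s,P,A$.
Hence the equations for $u$, $w$ and $\bar u$ yield
\begin{align*}
A_t&=A_{ss}+\Delta^\perp A-\tfrac12|S|^2-\tfrac12|P^\perp|^2+q(x)+q(y),\\
B_t&=B_{rr}+\Delta^\perp B-\tfrac12|S|^2-\tfrac12|Q^\perp|^2+q(\xi)+q(\eta).
\end{align*}
Since $\mathcal C_{ss}=A_{ss}$ and $\mathcal C_{rr}=-B_{rr}$, subtraction gives
\begin{equation}\label{key}
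\begin{split}
\mathcal C_t-\epsilon={}&\bigl[\mathcal C_{ss}+\mathcal C_{rr}
+\Delta^\perp\mathcal C\bigr]+\tfrac12\bigl[|Q^\perp|^2-|P^\perp|^2\bigr]\\
&+\bigl[q(x)+q(y)-q(\xi)-q(\eta)\bigr].
\end{split}
\end{equation}
The first bracket is nonnegative at a minimum. The second is nonnegative by the
last equation of (\ref{first}), since $|r|<s$. The third is nonnegative because
$\rho\mapsto q(m+\rho e)+q(m-\rho e)$ is even and convex. Thus
$\mathcal C_t\ge\epsilon$, a contradiction.
\end{proof}

\section{Boundary and initial values}

Here we collect the standard properties of the kernel that will be needed. A
convex function on $\Omega$ is locally Lipschitz and bounded below. Adding a
constant to $q$ multiplies $H$ by a function of $t$, so we may assume $q\ge0$.
Fix $z\in\Omega$, drop it from the notation, and set
$$
K(x,t)=(4\pi t)^{-n/2}\exp\left(-\frac{|x-z|^2}{4t}\right).
$$
For a domain $U\subset\Omega$ containing $z$, let $H_U(x,t)$ be the Dirichlet
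(that is, minimal positive) fundamental solution of $\partial_t-\mathcal L_q$
on $U$ with pole $z$. By interior regularity it is a positive classical
solution on $U\times(0,\infty)$. It is given by the Feynman--Kac formula (see
\cite[Chapter 1]{Sz})
\begin{equation}\label{fk}
\frac{H_U(x,t)}{K(x,t)}=\mathbb E\left[\mathbf 1_{\{\gamma([0,1])\subset U\}}
\exp\left(-t\int_0^1q(\gamma(\tau))\,d\tau\right)\right],
\end{equation}
where $\gamma(\tau)=(1-\tau)z+\tau x+\sqrt{2t}\,b(\tau)$ and $b$ is the standard
Brownian bridge in $\mathbb R^n$ with $b(0)=b(1)=0$.

For $0<\theta<1$ let $\Omega_\theta=z+\theta(\Omega-z)$ and
$H_\theta=H_{\Omega_\theta}$. The convex domains $\Omega_\theta$ have diameter
$\theta D$ and compact closure in $\Omega$, and they increase to $\Omega$ as
$\theta\to1$.

\begin{lemma}\label{kernel}
{\rm(a)} $H_\theta\le H\le K$, and $H_\theta\to H$ pointwise as $\theta\to1$.

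{\rm(b)} $H/K\to1$ as $t\to0$, uniformly on each $\overline{\Omega_\theta}$.

{\rm(c)} $H_\theta(x,t)\to0$ as
$(x,t)\to(x_0,t_0)\in\partial\Omega_\theta\times(0,\infty)$.
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{fk}) and monotone convergence, since a compact path
in $\Omega$ lies in some $\Omega_\theta$.

For (b), choose $\delta>0$ so that the closed $\delta$-neighborhood of
$\overline{\Omega_\theta}$ lies in $\Omega$, and let $M$ be the maximum of $q$
on it. If $x\in\overline{\Omega_\theta}$, the segment from $z$ to $x$ lies in
$\overline{\Omega_\theta}$. So (\ref{fk}) gives
$1\ge H/K\ge\exp(-Mt)\,\mathbb P\bigl(\sqrt{2t}\max|b|\le\delta\bigr)\to1$.

Part (c) is the Dirichlet condition. Explicitly, $\Omega_\theta$ lies in a
half-space whose boundary contains $x_0$. By (\ref{fk}), $H_\theta$ is at most
the kernel of this half-space with zero potential. That kernel is
$K(x,t)-K(x^*,t)$, where $x^*$ is the mirror image of $x$.
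\end{proof}

With $n=1$, $\Omega=I$, $z=0$ and $q=0$, the lemma applies to $\bar H$ and the
one-dimensional Gaussian $\bar K$. Both are even in $s$.

\section{The log-concavity estimate on the fundamental solution}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex domain of diameter $D$, let $q$ be convex on
$\Omega$, and let $z\in\Omega$ and $t>0$. If $|e|=1$, $0\le r\le s$ and
$m\pm se\in\Omega$, then
\begin{equation}\label{four}
\frac{H(m+se,t)\,H(m-se,t)}{\bar H(s,t)^2}\le
\frac{H(m+re,t)\,H(m-re,t)}{\bar H(r,t)^2}.
\end{equation}
Consequently Ni's estimate {\rm(\ref{ni})} holds.
\end{theorem}

\begin{proof}
Fix $\theta\in(0,1)$, $\epsilon>0$ and $T>0$. In Section 2 take
$$
U=\Omega_\theta,\qquad u=-\log H_\theta,\qquad w=-\log H,\qquad
\bar u=-\log\bar H.
$$
We claim that $\mathcal C\ge0$ on $\Sigma\times(0,T]$. The four points stay in
the compact set $\overline{\Omega_\theta}\subset\Omega$, and
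$|r|\le s\le\theta D/2$. We examine the three parts of the parabolic boundary.

(i) {\it The initial time.} Since $|x-z|^2+|y-z|^2-2s^2=2|m-z|^2$ does not
depend on $s$,
\begin{equation}\label{gauss}
\frac{K(x)K(y)}{\bar K(s)^2}=\frac{K(\xi)K(\eta)}{\bar K(r)^2}.
\end{equation}
Together with $H_\theta\le K$ and $\bar H\le\bar K$, this gives
$$
\exp(B-A)=\frac{H_\theta(x)H_\theta(y)\bar H(r)^2}{H(\xi)H(\eta)\bar H(s)^2}
\le\frac{K(\xi)}{H(\xi)}\cdot\frac{K(\eta)}{H(\eta)}\cdot
\frac{\bar K(s)^2}{\bar H(s)^2}.
$$
By Lemma \ref{kernel}(b) the right side tends to $1$ as $t\to0$, uniformly on
$\Sigma$. Hence $\liminf_{t\to0}\inf_\Sigma\mathcal C\ge0$.

(ii) {\it The boundary of $\Omega_\theta$.} Suppose that $t\to t_0>0$ and that
$x$ or $y$ tends to a point of $\partial\Omega_\theta$. The values of $w$ and
$\bar u$ stay bounded, and those of $u\ge w$ stay bounded below. By Lemma
\ref{kernel}(c), one of $u(x)$, $u(y)$ tends to $+\infty$. Hence
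$\mathcal C\to+\infty$.

(iii) {\it The set $|r|=s$.} Here $\{\xi,\eta\}=\{x,y\}$ and
$\bar u(r)=\bar u(s)$. Since $u\ge w$, we have $\mathcal C>0$.

Suppose now that $\inf\mathcal C<0$, and take a minimizing sequence converging
in the compact set $\overline\Sigma\times[0,T]$. By (i) and (ii) its limit lies
in $\Sigma\times(0,T]$, so it is a minimum point. By (iii) it satisfies
$|r|<s$. This contradicts Theorem \ref{max} and proves the claim.

Letting $\epsilon\to0$ and then $\theta\to1$, we obtain (\ref{four}) from Lemma
\ref{kernel}(a). Thus the logarithmic derivative of (\ref{quot}) is nonpositive:
$$
\bigl(\nabla\log H(m+se,t)-\nabla\log H(m-se,t)\bigr)\cdot e
-2(\log\bar H)'(s,t)\le0.
$$
With $m=\frac{x+y}2$, $s=\frac{|y-x|}2$ and $e=\frac{y-x}{|y-x|}$, this is
(\ref{ni}).
\end{proof}

By (\ref{gauss}), one may replace $H$ and $\bar H$ by $H/K$ and $\bar H/\bar K$
in (\ref{four}), and hence in (\ref{ni}). This is the form in which
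\cite[Theorem 4.1]{Ni} is stated; at $t=0$ both of its sides vanish. Equality
holds in (\ref{four}) when $\Omega=I$, $q=0$ and $z=m=0$.

\begin{remark}
The extension to nonconvex potentials indicated in \cite{Ni} has the same
proof. Let $q$ on $\Omega$ and $\bar q$ on $I$ be locally Lipschitz and bounded
below, with $\bar q$ even. Assume that $q(m+se)+q(m-se)-2\bar q(s)$ is
nondecreasing in $s\ge0$ for all $m$ and $e$. For $C^1$ potentials this says
that $\bar q'$ is a modulus of expansion for $\nabla q$ in the sense of
\cite{AC}. Then (\ref{four}) and (\ref{ni}) hold with $\bar H$ the fundamental
solution of $\partial_t-\partial_s^2+\bar q$. Indeed, after adding constants,
both potentials are nonnegative and Lemma \ref{kernel} applies to both kernels.
The only change is that the last bracket of (\ref{key}) acquires the terms
$-2\bar q(s)+2\bar q(r)$, and it is then nonnegative by assumption.
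\end{remark}

\section{Application to the first eigenfunction}

Since (\ref{four}) contains no derivatives, it passes to pointwise limits. We
can therefore let $t\to\infty$, as in \cite{Ni}, and recover the estimate of
\cite{AC}.

\begin{corollary}[Andrews--Clutterbuck]
For $\Omega$ and $q$ as in Theorem \ref{main}, the estimate {\rm(\ref{ac})}
holds for all $x\ne y$ in $\Omega$.
\end{corollary}

\begin{proof}
Let $\lambda_0$ be the first Dirichlet eigenvalue of $-\mathcal L_q$, and
normalize $\phi_0>0$ in $L^2(\Omega)$. By the eigenfunction expansions, as
$t\to\infty$,
$$
\exp(\lambda_0t)\,H(x,t)\to\phi_0(z)\phi_0(x),\qquad
\exp\left(\frac{\pi^2t}{D^2}\right)\bar H(s,t)\to\frac2D\cos\frac{\pi s}{D}.
$$
So $\phi_0(m+se)\phi_0(m-se)/\cos^2(\pi s/D)$ is nonincreasing for $s\ge0$, by
(\ref{four}). Taking its logarithmic derivative gives (\ref{ac}).
\end{proof}

For the passage from (\ref{ac}) to the gap estimate
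$\lambda_1-\lambda_0\ge3\pi^2/D^2$ we refer to \cite{AC} or
\cite[Section 5]{Ni}.

\end{document}
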